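\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{hypprop}{Proposition \ref{prop:hyp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\title{On the number of distinct finite covers of a $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

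\begin{abstract}
Friedl, Park, Petri, Raimbault and Ray found all compact $3$-manifolds with empty or toroidal boundary that have, up to homeomorphism, at most one connected cover of each degree. We determine the growth type of the number of such covers for every compact orientable $3$-manifold. Six types occur, and exponential growth is not among them. As a consequence we extend their classification to all compact $3$-manifolds. We also show that an orientable hyperbolic $3$-manifold of finite volume has factorially many distinct covers in every sufficiently large degree.
\end{abstract}

\maketitle

\section{Introduction}

For a compact connected manifold $M$, let $e_n(M)$ count the connected $n$-sheeted covering spaces of $M$ up to homeomorphism, and put
\[
e_n'(M)=\max_{k\le n}e_k(M).
\]
These sequences were introduced by Friedl, Park, Petri, Raimbault and Ray \cite{FPPRR}, who call $M$ \emph{exceptional} if $e_n'(M)=1$ for every $n$. They can be far smaller than the number of index $n$ subgroups of $\pi_1(M)$, which is the object of the theory of subgroup growth \cite{LS}. A handlebody of genus two, for example, is exceptional although its group has factorial subgroup growth.

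The main theorem of \cite{FPPRR} lists the exceptional $3$-manifolds with empty or toroidal boundary. The same paper proves polynomial growth for the analogous count in Fuchsian groups. It also observes that $e_n'(M)$ grows factorially for hyperbolic $3$-manifolds, by largeness \cite{Agol,CLR} and the counting arguments of \cite{BGLM,BGLS}. Its authors ask which of polynomial, intermediate, exponential and factorial growth occur for $3$-manifolds, and for which manifolds \cite[\S1.1.1, Questions (1) and (2)]{FPPRR}. We answer both questions for orientable manifolds with arbitrary boundary.

A \emph{compression body} $C$ is a connected orientable manifold which is a handlebody, or is obtained from $\Sigma\times I$ by attaching $1$-handles to $\Sigma\times\{1\}$. Here $\Sigma$ is a closed, possibly disconnected surface without spheres. We put $\partial_-C=\Sigma\times\{0\}$, which is empty for a handlebody, and $\partial_+C=\partial C\setminus\partial_-C$. We call $C$ \emph{proper} if it is neither a handlebody nor a product $\Sigma\times I$, and \emph{big} if it is proper and $\partial_-C$ has a component of genus at least two.

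\begin{definition}
A prime orientable $3$-manifold is \emph{elementary} if it is Seifert fibered, a Sol manifold, an $I$-bundle over a closed surface, or a compression body. It is \emph{basic} if it is spherical, closed Euclidean, $S^1\times S^2$, $S^1\times D^2$, or an $I$-bundle over the torus or the Klein bottle.
\end{definition}

Let $\widehat M$ be the result of filling the boundary spheres of $M$ with balls. Since balls lift to every cover, $e_n(M)=e_n(\widehat M)$. So nothing is lost by excluding boundary spheres.

\begin{maintheorem}
Let $M$ be a compact orientable $3$-manifold without boundary spheres. Exactly one of the following cases holds.
\begin{enumerate}
\item $M$ is basic, a handlebody, an $I$-bundle over a closed surface, $\RP^3\#\RP^3$, or a connected sum of copies of $S^1\times S^2$. Then $e_n'(M)$ is bounded.

\item $M$ is a closed Nil manifold, or a circle bundle over a closed surface of negative Euler characteristic. Then
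\[
\log e_n'(M)\sim\kappa\,\frac{\log n}{\log\log n},
\]
where $\kappa=\log2$ if the Euler number vanishes and $\kappa=\frac12\log 2$ otherwise.

\item $M$ is a Sol manifold, a proper compression body that is not big, a Seifert fibered manifold with hyperbolic base that is not in \textup{(2)}, or a connected sum of basic manifolds that is not in \textup{(1)}. Then, for an explicit integer $s\ge1$,
\[
e_n'(M)=n^{s+o(1)}.
\]

\item $M$ is a big compression body, or $M$ is non-prime and its prime summands are all elementary, none of them big and not all of them basic. Then, for some $\alpha<1$,
\[
n^{1/2}\ll\log e_n'(M)\ll n^{\alpha}.
\]

\item $M$ is non-prime, its prime summands are all elementary, and one of them is a big compression body. Then
\[
\log e_n'(M)\asymp n/\log n.
\]

\item Some prime summand of $M$ is not elementary. Then
\[
\log e_n'(M)\asymp n\log n.
\]
\end{enumerate}
In case \textup{(4)}, if $M$ has no Sol summand, then $\log e_n'(M)\asymp n^{\theta/(\theta+1)}$ for an explicit integer $\theta\ge1$.
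\end{maintheorem}

In particular $\frac1n\log e_n'(M)$ tends to $0$ or to $\infty$, so the growth is never exponential. To give some examples, $s=1$ for $T^3\#T^3$ and $s=3$ for the trefoil exterior. For the connected sum of two trefoil exteriors, $\log e_n'\asymp n^{4/5}$.

The theorem allows us to remove the hypothesis on the boundary from the classification in \cite{FPPRR}, for orientable and non-orientable manifolds alike.

\begin{corollary}\label{cor:exc}
A compact $3$-manifold $M$ is exceptional if and only if $\widehat M$ is one of the following:
\begin{enumerate}
\item a connected sum of copies of $S^1\times S^2$, the twisted bundle $S^1\widetilde\times S^2$, or $T^3$;
\item a spherical manifold whose group is not the direct product of a possibly trivial cyclic group with the binary octahedral group $P_{48}$ or with a quaternion group $Q_{8m}$, $m\ge2$;
\item an orientable handlebody of positive genus, or the solid Klein bottle;
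\item $\Sigma\times I$, where $\Sigma$ is $\RP^2$ or a closed orientable surface of positive genus.
\end{enumerate}
\end{corollary}

For empty or toroidal boundary this is the main theorem of \cite{FPPRR}. We use that theorem to prove the corollary, but not to prove the Main Theorem.

For a hyperbolic manifold, largeness yields many covers only in degrees divisible by a fixed integer. Question (4) of \cite[\S1.1.1]{FPPRR} asks whether $e_n(M)$ itself has the same growth type as $e_n'(M)$. In the orientable case it does.

\begin{hypprop}
If $M$ is an orientable hyperbolic $3$-manifold of finite volume, then $\log e_n(M)\asymp n\log n$. In particular, $M$ has connected covers of every sufficiently large degree.
\end{hypprop}

\subsection{Questions}
Two problems are left open here.
\begin{enumerate}
\item What is the exponent in case (4) when there is a Sol summand? For the sum of a Sol manifold and $S^1\times S^2$ we only prove $n^{1/2}\ll\log e_n'\ll n^{2/3}$.
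\item Which growth types occur for non-orientable manifolds? By Remark~\ref{rem:nonor}, a manifold and its orientation cover can have different types.
\end{enumerate}

\subsection{Structure of the proof}
Let $a_M(x)$ be the number of homeomorphism types of connected covers of $M$ of degree at most $x$. Sections~\ref{sec:hyp}--\ref{sec:jsj} treat prime manifolds, for which we estimate both $e_n'(M)$ and, in the elementary cases, $a_M(x)$. The outcome is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|c}
prime manifold & $e_n'(M)$ & $a_M(x)$ & Proposition\\ \hline
basic & bounded & bounded & \ref{prop:bounded}\\
other handlebodies, $I$-bundles & bounded & $\asymp x$ & \ref{prop:bounded}\\
Seifert fibered, case (2) & $n^{(\kappa+o(1))/\log\log n}$ & $\asymp x$ & \ref{prop:seif}\\
Seifert fibered, case (3) & $n^{s+o(1)}$ & $\asymp x^{s+1}$ & \ref{prop:seif}\\
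Sol & $n^{1+o(1)}$ & $x\ll a_M(x)\ll x^2$ & \ref{prop:sol}\\
proper compression body, not big & $\asymp n$ & $\asymp x^2$ & \ref{prop:comp}\\
big compression body & $\exp\Theta(\sqrt n)$ & $\exp\Theta(\sqrt x)$ & \ref{prop:comp}\\
not elementary & $\exp\Theta(n\log n)$ & & \ref{prop:jsj}
\end{tabular}
\end{center}

In Section~\ref{sec:sum} we reduce the count for a connected sum to a partition problem governed by the functions $a_{M_i}$ of its summands.

\subsection{Conventions}
Manifolds are compact and connected, and covers are finite and connected, unless stated otherwise. Until Section~\ref{sec:exc}, all $3$-manifolds are oriented and have no boundary spheres. Covers carry the lifted orientation and are counted up to orientation-preserving homeomorphism. This changes $e_n$ and $a_M$ by a factor of at most two, which affects none of the estimates.

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ or $f=\Theta(g)$ for $f\ll g\ll f$. All estimates concern large values of the variable, with constants depending on $M$. The number and the sum of the divisors of $n$ are $\sigma_0(n)$ and $\sigma_1(n)$. For geometrization and its standard consequences we refer to \cite{AFW}.

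\section{Preliminaries}

If $M'\to M$ has degree $d$, then
\begin{equation}\label{eq:up}
e_{dn}(M)\ge e_n(M')\qquad\text{and}\qquad a_M(dx)\ge a_{M'}(x).
\end{equation}
Our lower bounds for $e_n'$ and $a_M$ may therefore be proved in a finite cover. If $\pi_1(M)$ has $r$ generators, it has at most $(n!)^r$ actions on $n$ letters, so
\begin{equation}\label{eq:trivial}
\log e_n'(M)\ll n\log n.
\end{equation}
Conversely, a free group of rank two has at least $n!$ subgroups of index $n$: send one generator to a fixed $n$-cycle, send the other to any permutation, and take the stabilizer of a fixed letter. We will also use Wigert's theorem \cite[Theorem 317]{HW}:
\begin{equation}\label{eq:wigert}
\max_{t\le x}\log\sigma_0(t)\sim\log2\cdot\frac{\log x}{\log\log x}.
\end{equation}

\begin{proposition}\label{prop:bounded}
In case \textup{(1)} of the Main Theorem, $e_n'(M)$ is bounded. If $M$ is basic, then $a_M(x)$ is bounded. If $M$ is a handlebody or an $I$-bundle over a closed surface, and $\chi(M)<0$, then $a_M(x)\asymp x$.
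\end{proposition}

\begin{proof}
A spherical manifold has finitely many covers. The remaining basic manifolds and $\RP^3\#\RP^3$ form a finite family which is closed under taking covers. A cover of a handlebody, or of a sum of copies of $S^1\times S^2$, is of the same kind and is determined by the rank of its group, hence by the degree. An orientable $I$-bundle is determined by its base, for which there are at most two choices in each degree. When $\chi(M)<0$, covers of every degree exist and $\chi$ detects the degree.
\end{proof}

\subsection{Switching}
Let $N$ and $N'$ be covers of $M$, and let $S\subset N$ and $S'\subset N'$ be closed connected two-sided surfaces. We say that they \emph{match} if some homeomorphism between neighbourhoods of them takes $S$ to $S'$ and commutes with the projections to $M$. In that case we can cut along both surfaces and reglue crosswise. We call this \emph{switching}. The result covers $M$ with degree $\deg N+\deg N'$. It is connected if $S'$ is non-separating, because every component of $N\setminus S$ is then attached to the connected set $N'\setminus S'$. This is a version of Higman's method of joining coset diagrams; see \cite{Conder}.

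Matching surfaces will come from the next lemma, which combines ping-pong with Scott's use of separability \cite{Scott78}. A subgroup is \emph{separable} if it is an intersection of finite index subgroups.

\begin{lemma}\label{lem:disjoint}
Let $\Gamma$ be a lattice in $\mathrm{PSL}_2(\R)$ or a torsion-free cocompact lattice in $\mathrm{PSL}_2(\C)$, acting on $\HH=\HH^2$ or $\HH^3$. Let $H_1,\dots,H_r\le\Gamma$ be finitely generated subgroups whose limit sets are proper subsets of $\partial\HH$, and let $Y_i=H_iC_i$ with $C_i\subset\HH$ compact. After replacing each pair $(H_i,Y_i)$ by $(g_iH_ig_i^{-1},g_iY_i)$ for a suitable $g_i\in\Gamma$, there is a finite index subgroup $\Lambda\le\Gamma$ containing every $H_i$ such that the spaces $H_i\backslash Y_i$ embed disjointly in $\Lambda\backslash\HH$.
\end{lemma}

\begin{proof}
The set $Y_i$ accumulates at infinity only on the limit set of $H_i$. Choose a point of the domain of discontinuity of $H_i$ with trivial stabilizer. A small open half-space $U_i$ around it misses $Y_i$ and misses $hU_i$ for all $h\in H_i\setminus\{1\}$. Put $D_i=\HH\setminus U_i$. Pairs of fixed points of loxodromic elements of $\Gamma$ are dense in $\partial\HH\times\partial\HH$, so $\Gamma$ can move $D_i$ into any given half-space. We may thus assume that the $D_i$ are pairwise disjoint, that is, $D_j\subset U_i$ for $j\ne i$.

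Let $K=\langle H_1,\dots,H_r\rangle$ and $w\in K\setminus H_j$. Then $wY_j=h_1\cdots h_tY_j$, where $t\ge1$, $h_a\in H_{i_a}\setminus\{1\}$, consecutive indices differ and $i_t\neq j$. Induction on $t$ gives $wY_j\subset h_1U_{i_1}\subset D_{i_1}$. The set $h_1U_{i_1}$ misses $Y_{i_1}$, and $D_{i_1}$ misses the other $Y_i$. Hence, for $w\in K$, the sets $wY_j$ and $Y_i$ can meet only if $i=j$ and $w\in H_i$.

Finitely generated subgroups of $\Gamma$ are separable, by \cite{Scott78} and \cite[Theorem 9.2]{Agol}. So some finite index subgroup $\Lambda\supset K$ avoids the finitely many $\gamma\in\Gamma\setminus K$ for which some $\gamma C_j$ meets some $C_i$. If $\lambda\in\Lambda$ and $\lambda Y_j$ meets $Y_i$, then an element of $H_i\lambda H_j$ moves $C_j$ to meet $C_i$. Therefore $\lambda\in K$, and the previous paragraph applies.
\end{proof}

\subsection{Dual graphs}
Let $\cS\subset M$ be a non-empty, properly embedded, two-sided surface with $\pi_1$-injective components. We call $\cS$ \emph{ample} if the associated Bass--Serre tree has no vertex of valence one and is not a line. The \emph{dual graph} of a cover of $M$ is the dual graph of the preimage of $\cS$. The following argument goes back to Long and Niblo \cite{LN}.

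\begin{lemma}\label{lem:tree}
If $\cS$ is ample, then the dual graph of some cover of $M$ has first Betti number at least two.
\end{lemma}

\begin{proof}
Let $\Gamma=\pi_1(M)$. By Przytycki and Wise \cite[Theorem 1.1]{PW}, the group of a properly embedded connected $\pi_1$-injective surface in a compact $3$-manifold is separable. Thus the edge stabilizers $\Gamma_e$ of the tree are separable.

Pick one vertex in each $\Gamma$-orbit. At each of them pick three outgoing edges if possible, and two otherwise. If two different edges picked at a vertex satisfy $e'=ge$, then $g\notin\Gamma_e$. Choose a finite index normal subgroup $K$ such that $g\notin K\Gamma_e$ in each of these finitely many cases. The edges picked at a vertex then remain distinct modulo $K$. As $K$ is normal, all vertices of the quotient graph have valence at least two, and some have valence at least three. So the quotient has negative Euler characteristic.
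\end{proof}

\section{The hyperbolic case}\label{sec:hyp}

The goal of this section is the following result.

\begin{proposition}\label{prop:hyp}
If $M$ is an orientable hyperbolic $3$-manifold of finite volume, then $\log e_n(M)\asymp n\log n$. In particular, $M$ has connected covers of every sufficiently large degree.
\end{proposition}

\subsection{From subgroups to manifolds}
Bounds of the following kind are obtained in \cite{BGLM,BGLS} from the structure of commensurators. For our purposes a packing argument is enough.

\begin{lemma}\label{lem:mult}
Let $M$ be hyperbolic of finite volume. There is a constant $C$ such that at most $C^n$ index $n$ subgroups of $\pi_1(M)$ give covers of any one homeomorphism type.
\end{lemma}

\begin{proof}
We identify manifolds with their hyperbolic interiors. By Mostow--Prasad rigidity the covers in question are given by local isometries $f\colon N\to M$ with a fixed domain $N$. Let $M_0$ be the complement of disjoint open cusp neighbourhoods in $M$, and let $M_1$ be its closed $1$-neighbourhood. Choose $0<\varepsilon<1$ so that the injectivity radius exceeds $3\varepsilon$ on $M_1$. Partition $M_1$ into $c$ sets of diameter less than $\varepsilon$.

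Let $Y$ be a maximal $\varepsilon$-separated subset of the part of $N$ where the injectivity radius exceeds $3\varepsilon$. Comparing volumes gives $|Y|\ll n$. For each $y\in Y$, record which of the $c$ sets contains $f(y)$, if any. There are at most $(c+1)^{|Y|}$ possible records.

Suppose that $f$ and $g$ have the same record. Every $x\in f^{-1}(M_0)$ is within $\varepsilon$ of some $y\in Y$, and then $f(y)\in M_1$. So $f(x)$ and $g(x)$ are at distance less than $3\varepsilon$. Hence $f$ and $g$ are homotopic on $f^{-1}(M_0)$, which is a deformation retract of $N$, and they define conjugate subgroups. A subgroup of index $n$ has at most $n$ conjugates.
\end{proof}

\subsection{Covers of degree prime to $p$}
A group is \emph{large} if a finite index subgroup of it maps onto a non-abelian free group.

\begin{lemma}\label{lem:sylow}
Let $\Gamma$ be a finitely generated large group and $p$ a prime. Then $\Gamma$ has a subgroup $\Delta$ of finite index prime to $p$ with $b_1(\Delta)\ge2$.
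\end{lemma}

\begin{proof}
Choose a finite index normal subgroup $\Lambda$ and an epimorphism $\varphi\colon\Lambda\to F$ onto a free group of rank $r\ge3$. Replacing $\Gamma$ by the preimage of a Sylow subgroup, we may assume that $\Gamma/\Lambda$ is a $p$-group. Fix a prime $q\ne p$ with $q>|\Gamma/\Lambda|$. Put $\Lambda_0=\Lambda$ and $\Lambda_{j+1}=[\Lambda_j,\Lambda_j]\Lambda_j^q$, and define $F_j=\varphi(\Lambda_j)$.

The group $Q=F/F_j$ acts faithfully on $F_j/F_{j+1}$. Indeed, this module is the cycle space of the Cayley graph of $Q$, a subspace of $\mathbb F_q[Q]^r$ of dimension $(r-1)|Q|+1$. A non-trivial element of $Q$ fixes a subspace of $\mathbb F_q[Q]^r$ of dimension at most $r|Q|/2$, which is smaller.

Let $G=\varprojlim\Gamma/\Lambda_j$, and let $L_j\le G$ be the closure of the image of $\Lambda_j$. By the Schur--Zassenhaus theorem $G=L_0\rtimes P$ with $P\cong\Gamma/\Lambda$. The map $\varphi$ induces a map, also written $\varphi$, from $L_0$ to the free pro-$q$ group $\overline F=\varprojlim F/F_j$. Write $\overline F_j$ for the closure of $F_j$ in $\overline F$. Put
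\[
P_0=\{g\in P:\varphi(gxg^{-1})=\varphi(x)\text{ for all }x\in L_0\}.
\]
We extend $\varphi$ to a homomorphism on $L_0P_0$ by making it trivial on $P_0$.

Choose $j$ so large that for each $g\in P\setminus P_0$ there is an $x\in L_0$ with $\varphi(gxg^{-1})\not\equiv\varphi(x)$ modulo $\overline F_j$. Through $\varphi$, regard the $\mathbb F_q$-vector space $V=\operatorname{Hom}(F_j/F_{j+1},\C^\times)$ as a group of characters of $L_j$.

No $g\in P\setminus P_0$ fixes every element of $V$. Otherwise $\varphi(gyg^{-1})\equiv\varphi(y)$ modulo $\overline F_{j+1}$ for all $y\in L_j$. Applying this to $y$ and to $xyx^{-1}$ shows that $\varphi(gxg^{-1})$ and $\varphi(x)$ act in the same way on $F_j/F_{j+1}$, for every $x\in L_0$. By faithfulness, this contradicts the choice of $j$. Now $V$ is not a union of fewer than $q$ proper subspaces, so there is a $\psi\in V$ whose stabilizer in $P$ is exactly $P_0$.

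Let $\Gamma'$, $\Gamma''$ and $\Delta$ be the preimages in $\Gamma$ of $L_jP$, $L_jP_0$ and $L_{j+1}P$. The index of $\Delta$ in $\Gamma$ is a power of $q$. The group $E=\varphi(\Gamma'')\le\overline F_j$ is torsion-free and contains $F_j$ with finite index, so it is free by Stallings' theorem \cite{Stallings}. It maps onto $F_j/F_{j+1}$, so its rank is at least three. We view $\psi$ as a character of $E$ and of $\Gamma''$. Inflation is injective in degree one, and therefore
\[
\dim H^1(\Gamma'';\psi)\ge\dim H^1(E;\psi)\ge\operatorname{rank}E-1\ge2.
\]

The representation $U=\operatorname{Ind}_{\Gamma''}^{\Gamma'}\psi$ factors through the finite group $(L_j/L_{j+1})\rtimes P$. It is irreducible, because its restriction to $L_j$ is a sum of distinct characters which $P$ permutes transitively. Its restriction to $P$ is $\C[P/P_0]$, so it has a non-zero $\Delta$-fixed vector. Hence $U$ is a direct summand of $\C[\Gamma'/\Delta]$. Shapiro's lemma gives
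\[
b_1(\Delta)=\dim H^1(\Gamma';\C[\Gamma'/\Delta])\ge\dim H^1(\Gamma';U)=\dim H^1(\Gamma'';\psi)\ge2.\qedhere
\]
\end{proof}

\subsection{Covers of every large degree}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
By \eqref{eq:trivial} and Lemma~\ref{lem:mult}, it suffices to find $c>0$ such that $\pi_1(M)$ has at least $n^{cn}$ subgroups of index $n$ for all large $n$. By hyperbolic Dehn filling, the group of a cusped manifold maps onto that of a closed one. So we may assume that $M$ is closed.

As $\pi_1(M)$ is large \cite[Theorem 9.2]{Agol}, some cover $N_0$, of degree $d$ say, has a $\pi_1$-surjective map to a wedge of two circles. After a homotopy, the preimage of the midpoints of the circles is incompressible. Its dual graph has first Betti number at least two, so it has two components $S_0,S_0'$ whose union has connected complement. The surface $S_0$ is not a fiber of a fibration over $S^1$, since every closed surface in the interior of $S_0\times I$ separates.

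For each prime $p\mid d$, Lemma~\ref{lem:sylow} gives a cover $N_p$ of degree $d_p$ prime to $p$ with $b_1(N_p)\ge2$. Fibered classes lie in cones over open top-dimensional faces of the Thurston norm ball, which is a rational polytope \cite{Thurston}. So $N_p$ has a non-zero integral class that is not fibered. Represent it by an incompressible surface with non-separating components, and let $S_p$ be one of them. If $S_p$ were a fiber, the other components would lie in $S_p\times I$, and the class would be a multiple of $[S_p]$. Hence $S_p$ is not a fiber.

By the theorem of Bonahon and Thurston \cite{Bon86}, a connected non-separating incompressible surface in a closed hyperbolic $3$-manifold is a fiber or is quasi-Fuchsian. So the limit sets of the groups of $S_0$ and of the $S_p$ are circles. Apply Lemma~\ref{lem:disjoint} to these groups and to lifts of collars of these surfaces. We obtain a cover $N^*$ of $M$, of degree $d^*$ say, containing pairwise disjoint surfaces $T_0$ and $T_p$ that match $S_0$ and $S_p$.

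The integers $d_p$ generate $\Z/d$. Every large $n$ can thus be written as
\[
n=d^*+\sum_{p\mid d}k_pd_p+kd,\qquad 0\le k_p<d,\quad k=n/d-O(1).
\]
For each $p$ with $k_p>0$, take the $k_p$-fold cyclic cover of $N_p$ dual to $S_p$. A lift of $S_p$ is non-separating in it, and we switch along this lift and $T_p$. The outcome is a cover $N^{**}$ of degree $n-kd$ which still contains $T_0$.

For each permutation $b$ of $k$ letters, let $N_0(b)$ be the $k$-fold cover of $N_0$ whose monodromy is the cycle $(1\,2\cdots k)$ across $S_0$ and is $b$ across $S_0'$. The first lift of $S_0$ is non-separating. Switching along it and $T_0\subset N^{**}$ gives a connected cover of $M$ of degree $n$.

If we know the two lifts of $S_0\to M$ along which this last gluing took place, we can undo it and recover $N_0(b)\to M$ with a marked lift of $S_0$. The marked lift determines the map $N_0(b)\to N_0$ and the numbering of its sheets, and hence $b$. A cover of degree $n$ contains at most $n$ lifts of $S_0\to M$. So we have built at least $k!/n^2$ inequivalent covers of degree $n$, as required.
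\end{proof}

\section{The Seifert fibered case}

We use \cite[\S3]{Scott83} and \cite[Chapter VI]{Jaco} as references. Let $M$ be Seifert fibered with base orbifold $B$. If $M$ is prime and $\chi(B)\ge0$, then $M$ is basic or a closed Nil manifold.

A singular fiber of type $(\alpha,\beta)$ has an \emph{invariant} $\tau=\beta/\alpha\in\Q/\Z$, of order $\alpha$. Let $\tau_1,\dots,\tau_r$ be the invariants of $M$ and $\alpha_1,\dots,\alpha_r$ their orders. Define
\[
\cI(M)=\{\delta\tau_i:1\le i\le r,\ \delta\mid\alpha_i,\ 1\le\delta<\alpha_i\},\qquad
s(M)=\begin{cases}|\cI(M)|&\text{if }\partial M=\emptyset,\\ |\cI(M)|+1&\text{otherwise.}\end{cases}
\]
Thus $s(M)=0$ exactly for circle bundles over closed surfaces.

\begin{proposition}\label{prop:seif}
Let $M$ be Seifert fibered with base $B$, and put $s=s(M)$.
\begin{enumerate}
\item If $M$ is a closed Nil manifold, or if $\chi(B)<0$ and $s=0$, then $\log e_n'(M)\sim\kappa\log n/\log\log n$, with $\kappa$ as in the Main Theorem, and $a_M(x)\asymp x$.
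\item If $\chi(B)<0$ and $s\ge1$, then $n^s\ll e_n'(M)\le n^{s+o(1)}$ and $a_M(x)\asymp x^{s+1}$.
\end{enumerate}
\end{proposition}

The proof of (2) adapts the count for Fuchsian groups in \cite[Proposition 2.2]{FPPRR}. An oriented Seifert fibered manifold is determined by the surface underlying its base, its invariants and, if it is closed, its Euler number $e$. When $\chi(B)<0$, these data are in turn determined by the oriented manifold.

A cover of degree $n$ inherits a fibration. It has degree $\ell$ on the base and degree $m$ on regular fibers, where $\ell m=n$. In the closed case its Euler number is $e\ell/m$.

\begin{lemma}\label{lem:lm}
For given $\ell$ and $m$, the number of homeomorphism types of covers is $O(\ell^s)$ if $\chi(B)<0$, and $O(1)$ if $M$ is a closed Nil manifold. The constants do not depend on $m$.
\end{lemma}

\begin{proof}
Consider a fiber with invariant $\tau'$ that lies over one with invariant $\tau_i$, and let $\delta\mid\alpha_i$ be the local degree on the base. Choose a section $Q$ and a fiber $H$ on the boundary of a fibered solid torus downstairs. The meridian has direction $Q+\tau_iH$, for a suitable rational representative of $\tau_i$. A section and a fiber upstairs map to $\delta Q+jH$ and $mH$, for some $j\in\Z$. Comparing meridians gives
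\begin{equation}\label{eq:inv}
m\tau'=\delta\tau_i\quad\text{in }\Q/\Z.
\end{equation}
Both $\tau'$ and $\delta\tau_i$ have order $\alpha_i/\delta$. So $m$ is prime to this order, and $\tau'$ is determined by $m$ and $\delta\tau_i$.

For fixed $m$ there are therefore at most $|\cI(M)|$ possible non-zero invariants, and each occurs $O(\ell)$ times. The number of boundary components is also $O(\ell)$. Once these numbers are chosen, the orbifold Euler characteristic $\ell\chi(B)$ leaves at most two choices for the underlying surface. The Euler number is determined by $\ell$ and $m$. This proves the first bound. The second holds because there are only finitely many closed Euclidean $2$-orbifolds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seif}]
(1) Suppose first that $e=0$, so that $M$ is a circle bundle. Lemma~\ref{lem:lm} gives $e_n(M)\ll\sigma_0(n)$. A cover is determined by its base, so $a_M(x)\ll x$. For the lower bounds we may assume that $M=\Sigma\times S^1$ with $\chi(\Sigma)<0$. Every divisor $\ell$ of $n$ then occurs, and different values of $\ell$ give different first Betti numbers. Now apply \eqref{eq:wigert}.

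Suppose that $e\ne0$. All cone orders divide $12$, so the Euler numbers of $M$ and of its covers lie in $\frac1{12}\Z$. With $c=12|e|$, this gives $m\mid c\ell$, that is, $m^2\mid cn$. The number of such $m$ is $\sigma_0(t)$, where $t^2$ is the largest square dividing $cn$. Lemma~\ref{lem:lm} and \eqref{eq:wigert} yield the upper bound for $e_n'(M)$. For each $m$ there are at most $cx/m^2$ admissible values $\ell\le x/m$, so $a_M(x)\ll x$.

For the lower bounds we may assume that $M$ is a circle bundle over an orientable surface of positive genus. Pulling back along a cover of the base of degree $\ell$ gives Euler number $e\ell$. The absolute value of the Euler number is the order of the torsion of $H_1$, so $a_M(x)\gg x$. Now let $m\mid t$ and take $\ell=t^2/m$. Since $m\mid e\ell$, the pulled back bundle has a fiberwise $m$-fold cover. This has degree $t^2$ over $M$ and Euler number $e(t/m)^2$. Hence $e_{t^2}(M)\ge\sigma_0(t)$, and \eqref{eq:wigert} finishes the proof of (1).

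(2) Lemma~\ref{lem:lm} gives
\[
e_n(M)\ll n^s\sigma_0(n)\qquad\text{and}\qquad a_M(x)\ll\sum_{\ell\le x}\frac x\ell\,\ell^s\ll x^{s+1}.
\]
For the lower bounds we use only covers pulled back from the base. By \eqref{eq:inv}, such a cover has the same value of $s$ if every cone point has an unbranched preimage. So we may assume that $B$ is orientable. We may also assume that it has positive genus: apply Lemma~\ref{lem:disjoint} to the cyclic groups of the cone points and to the group of a one-holed torus in a surface of genus at least two that covers $B$. Now $\pi_1^{\mathrm{orb}}(B)$ has the presentation
\[
\Big\langle a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_r,y_1,\dots,y_h\ \Big|\ x_i^{\alpha_i},\ \prod[a_i,b_i]\prod x_i\prod y_i\Big\rangle,\qquad g\ge1.
\]
Every even permutation of $n$ letters is a product of two $n$-cycles \cite{Bertram}, so it equals $[a,b]$ for some $n$-cycle $a$. Consequently, any assignment of even permutations to the $x_i$ and $y_i$ with $x_i^{\alpha_i}=1$ extends to a transitive action.

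Put $D=4\alpha_1\cdots\alpha_r$ and divide $Dt$ letters into $t$ blocks of size $D$. We use three kinds of blocks.
\begin{itemize}
\item On a \emph{plain block}, all cycles of each $x_i$ have length $\alpha_i$, and the $y_i$ act trivially.
\item For each $\tau\in\cI(M)$ fix an expression $\tau=\delta\tau_i$. A \emph{$\tau$-block} differs from a plain block only in that all cycles of this $x_i$ have length $\delta$.
\item If $h>0$, a \emph{$\partial$-block} differs from a plain block only in that $y_1$ is a $3$-cycle.
\end{itemize}
All these permutations are even. Take $t_\tau$ blocks of each kind $\tau$, take $t_\partial$ blocks of kind $\partial$, and let the rest be plain. The resulting cover of $M$ has $t_\tau D/\delta$ singular fibers with invariant $\tau$ and $hDt-2t_\partial$ boundary tori. Its base has Euler characteristic $Dt\chi(B)$. So the manifold determines $t$ and the $s$ parameters $t_\tau,t_\partial$. These are arbitrary non-negative integers with sum at most $t$. Hence $e_{Dt}(M)\gg t^s$ and $a_M(x)\gg x^{s+1}$.
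\end{proof}

\section{Sol manifolds}

For Sol manifolds the growth is essentially linear.

\begin{proposition}\label{prop:sol}
If $M$ is a Sol manifold, then $e_n'(M)=n^{1+o(1)}$ and $x\ll a_M(x)\ll x^2$.
\end{proposition}

\begin{proof}
Sol manifolds are determined, up to orientation, by their groups. The group of $M$ is an extension with kernel $\Z^2$ and quotient $D$, where $D$ is $\Z$ or $\Z/2*\Z/2$. A subgroup of index $n$ meets $\Z^2$ in a lattice $L$ of some index $m\mid n$, and it projects to a subgroup $D'\le D$ of index $n/m$. After conjugation there are at most three choices for $D'$, and there are $\sigma_1(m)$ lattices of index $m$.

The isomorphism type of the subgroup is then determined by a class in $H^2(D';L)$. This group vanishes if $D'\cong\Z$. Otherwise it is the sum of two groups of the form $H^2(\Z/2;L)$, and has order at most $16$. Therefore
\[
e_n(M)\ll\sum_{m\mid n}\sigma_1(m)\le n^{1+o(1)}\qquad\text{and}\qquad a_M(x)\ll\sum_{m\le x}\frac xm\,\sigma_1(m)\ll x^2.
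\]

For the lower bounds we may assume that $M$ is a torus bundle whose monodromy $A\in\mathrm{SL}_2(\Z)$ has an eigenvalue $\lambda>1$. The $k$-fold cyclic cover has torsion of order $\operatorname{tr}A^k-2$ in $H_1$, so $a_M(x)\gg x$.

Put $u_k=(\lambda^k-\lambda^{-k})/(\lambda-\lambda^{-1})\in\Z$. The Cayley--Hamilton theorem gives $A^k=u_kA-u_{k-1}I$. Fix $k$ and write $f=u_k$. Each of the $\sigma_1(f)\ge f$ lattices $L$ of index $f$ contains $f\Z^2$, and is therefore invariant under $A^k$. It defines a subgroup $L\rtimes\langle A^k\rangle$ of index $kf$.

In this subgroup $L$ is the largest nilpotent normal subgroup. So an isomorphism between two such subgroups restricts to an isomorphism $L\to L'$ that conjugates $A^k$ to $A^{\pm k}$. The rational matrices commuting with $A^k$ form the real quadratic field $K=\Q[A]$. Each isomorphism type thus accounts for at most two classes of lattices under multiplication by $K^\times$.

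We bound the size of a class. Suppose that $L$ and $cL$ both have index $f$ in $\Z^2$, with $c\in K^\times$. Then $\det c=\pm1$ and $fc\,\Z^2\subset cL\subset\Z^2$. So $fc$ is an algebraic integer of norm $\pm f^2$. The ring $\mathcal O_K$ has at most $\sigma_0(f^2)$ ideals of norm $f^2$, and the ideal $(fc)$ determines $c$ up to a unit. The subgroup $\langle A^k\rangle$ preserves $L$ and has index $O(k)$ in $\mathcal O_K^\times$. A class therefore contains $O(k\sigma_0(f^2))$ of our lattices. Since $f\asymp\lambda^k$, we obtain
\[
e_{kf}(M)\gg\frac f{k\sigma_0(f^2)}=(kf)^{1-o(1)}.
\]
Consecutive terms of the sequence $ku_k$ have bounded ratio, so $e_n'(M)\ge n^{1-o(1)}$.
\end{proof}

\section{Compression bodies}

It remains to consider one family of elementary manifolds.

\begin{proposition}\label{prop:comp}
Let $M$ be a proper compression body. If $M$ is big, then $\log e_n(M)\asymp\sqrt n$ and $\log a_M(x)\asymp\sqrt x$. Otherwise $e_n(M)\asymp n$ and $a_M(x)\asymp x^2$.
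\end{proposition}

\begin{proof}
Let $\Sigma_1,\dots,\Sigma_k$ be the components of $\partial_-M$, with $\Sigma_1$ of largest genus. Every cover $N$ of $M$ is a proper compression body, and $\partial_-N$ is the preimage of $\partial_-M$. As $N$ is a boundary connected sum of products and solid tori, it is determined by $\partial_-N$ and $\chi(N)$. Conversely $N$ determines $\partial_-N$, which is the incompressible part of its boundary. So $e_n(M)\le p(n)^k$, where $p$ is the partition function, and $e_n(M)\le kn$ if all the $\Sigma_i$ are tori.

We have $\pi_1(M)=\pi_1(\Sigma_1)*G$, where $G$ maps onto $\Z$. Fix a transitive action of $G$ on $n$ letters, and let $\pi_1(\Sigma_1)$ act with orbits of arbitrarily prescribed sizes. The homeomorphism type of the resulting cover determines the number of these orbits. If $\Sigma_1$ has genus at least two, it also determines their sizes. Hence $e_n(M)\ge n$, and $e_n(M)\ge p(n)$ if $M$ is big.

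Finally, $\log p(n)\asymp\sqrt n$, and $a_M(x)=\sum_{n\le x}e_n(M)$ because $\chi(M)<0$.
\end{proof}

\section{Manifolds with non-trivial JSJ decompositions or boundary of higher genus}\label{sec:jsj}

All other prime manifolds have factorial growth.

\begin{proposition}\label{prop:jsj}
If $M$ is prime and not elementary, then $\log e_n'(M)\asymp n\log n$.
\end{proposition}

In \cite[\S9]{FPPRR}, covers are distinguished by their numbers of JSJ and boundary tori. We use the whole dual graph. Gelander and Levit \cite{GL} count hyperbolic manifolds by means of graphs in a similar spirit.

\begin{lemma}\label{lem:graphs}
Let $\cS\subset M$ be ample. Suppose that the degree $n$ covers of $M$ of any one homeomorphism type have at most $2^{O(n)}$ different dual graphs, up to isomorphism. Then $\log e_n'(M)\gg n\log n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tree}, some cover $N$, of degree $d$ say, has a dual graph $\mathcal G$ with $b_1(\mathcal G)\ge2$. So $\mathcal G$ has at least $(n-1)!$ inequivalent connected covers of degree $n$. If $\mathcal G$ has $E$ edges, a connected graph with $nE$ edges has at most $(2E)^{nE}$ covering maps to $\mathcal G$. These covers therefore represent at least $n!/2^{O(n)}$ abstract graphs. Each of them is the dual graph of its pull-back under $N\to\mathcal G$, which is a connected cover of $M$ of degree $dn$. Hence $e_{dn}(M)\ge n!/2^{O(n)}$.
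\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jsj}]
By \eqref{eq:trivial} only the lower bound is needed. The manifold $M$ and its covers are irreducible. We will use twice that an irreducible manifold $Z$ is a product $\Sigma\times I$ if it has a boundary component $\Sigma\ne S^2$ for which $\pi_1(\Sigma)\to\pi_1(Z)$ is an isomorphism \cite[Chapter 10]{Hempel}.

\medskip\noindent\emph{Case 1: $\partial M$ is compressible.}
By \cite[Theorem 2.1]{Bon83}, there is a disjoint union $V\subset M$ of compression bodies with $\partial_+V=\partial M$ such that the closure of $M\setminus V$ has incompressible boundary, and $V$ is unique up to isotopy. Let $\cS$ be the union of those components of $\partial_-V$ that are not boundary-parallel in $M$.

Let $V_1$ be a component of $V$ with $\partial_+V_1$ compressible. If a component of $\partial_-V_1$ is boundary-parallel, the product region lies on the side away from $V_1$. Since $M$ is not a compression body, some component $\Sigma$ of $\partial_-V_1$ belongs to $\cS$. The group $\pi_1(\Sigma)$ has infinite index in $\pi_1(V_1)$, so the tree of $\cS$ has a vertex of infinite valence. A vertex of valence one would give a product region between a component of $\cS$ and $\partial M$. Thus $\cS$ is ample.

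In a cover $N$ of degree $n$, the preimage $\widetilde V$ of $V$ has the properties that characterize $V$. So it is determined up to isotopy by the manifold $N$. The preimage of $\cS$ is a union of some of the $O(n)$ components of $\partial_-\widetilde V$. Lemma~\ref{lem:graphs} applies.

\medskip\noindent\emph{Case 2: $\partial M$ is incompressible, possibly empty.}
Let $F$ be the union of the boundary components of genus at least two. Let $X$ be the double of $M$ along $F$ if $F\ne\emptyset$, and put $X=M$ otherwise. Then $X$ is irreducible, with empty or incompressible toroidal boundary, and it retracts onto $M$. Pulling back a cover $N\to M$ along the retraction gives a cover $X_N\to X$ of the same degree. It is obtained from $N$ in the same way as $X$ is from $M$, so its homeomorphism type depends only on that of $N$.

The manifold $X$ is neither Seifert fibered nor Sol. For $F=\emptyset$ this is our hypothesis. For $F\ne\emptyset$, the group $\pi_1(X)$ is not virtually solvable. Moreover, in a Seifert fibered $X$ the surface $F$ would be horizontal, which would make $M$ an $I$-bundle over a closed surface. By geometrization, $X$ is hyperbolic or has a non-empty family $\cT$ of JSJ tori.

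Suppose that $X$ is hyperbolic. If $F=\emptyset$, we apply Proposition~\ref{prop:hyp}. Otherwise $\pi_1(M)$ has deficiency at least $1-\chi(M)\ge2$, so it is large \cite{BP}. For some $d$ and all $n$, it then has at least $n!$ subgroups of index $dn$. They pull back to distinct subgroups of $\pi_1(X)$, and Lemma~\ref{lem:mult} for $X$ gives $e_{dn}(M)\ge n!/C^{dn}$.

Suppose now that $\cT\ne\emptyset$. If $F\neq\emptyset$, let $\iota$ be the reflection of $X$ in $F$. Since $X$ is not Sol, its JSJ tori can be chosen invariant under any smooth finite group action \cite[Theorem 8.6]{MS}, and we choose them invariant under $\iota$. Then $\cT$ is transverse to $F$. Indeed, at a tangency the restriction of $\iota$ to a torus would have a fixed point with trivial derivative, so that torus would lie in $F$. Each torus of $\cT$ meeting $F$ is thus the double of an annulus. In all cases $\cS=\cT\cap M$ is a non-empty union of $\pi_1$-injective tori and annuli.

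We check that $\cS$ is ample. A vertex of valence one would come from a piece $Z$ of $M$ whose frontier is a single component $A$ of $\cS$, with $\pi_1(A)=\pi_1(Z)$. If $A$ is a torus, then $Z=A\times I$ and $A$ is boundary-parallel in $X$. If $A$ is an annulus, then $Z$ is a solid torus in which $A$ is longitudinal, and the double of $A$ bounds a solid torus in $X$. Neither can happen for a JSJ torus. If the tree were a line, then $\pi_1(M)$ would be solvable, because the edge groups are abelian. This would force $F=\emptyset$, and $M$ would be Seifert fibered or Sol by \cite[Theorem 1.11.1]{AFW}.

Finally, let $N\to M$ have degree $n$. The preimage of $\cT$ in $X_N$ consists of the JSJ tori of $X_N$, some of which may be replaced by two parallel copies \cite[\S1.9]{AFW}. Its dual graph therefore arises from the JSJ graph of $X_N$ by subdividing some edges once. The dual graph of $N$ is a subgraph of it, since the retraction $X_N\to N$ respects the decompositions. All these graphs have $O(n)$ edges. So the homeomorphism type of $N$ leaves $2^{O(n)}$ possibilities for its dual graph, and Lemma~\ref{lem:graphs} applies.
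\end{proof}

\section{Non-prime and non-orientable manifolds}\label{sec:sum}

\subsection{Connected sums}
Let $M=M_1\#\cdots\#M_k$ be a prime decomposition, with $k\ge2$ and $M\ne\RP^3\#\RP^3$. Let $\cP$ be the set of oriented irreducible manifolds other than $S^3$ that cover some $M_i$.

If $M_i$ is elementary and neither Sol nor big, we have shown that $a_{M_i}(x)\asymp x^{\theta_i}$ for an integer $\theta_i\ge0$, which is zero exactly when $M_i$ is basic. Let $\theta$ be the largest of these integers, or $0$ if there are none. Put $\theta_-=\theta_+=\theta$ if $M$ has no Sol summand. Otherwise put $\theta_-=\max(\theta,1)$ and $\theta_+=\max(\theta,2)$.

\begin{proposition}\label{prop:sum}
With this notation the following hold.
\begin{enumerate}
\item If all $M_i$ are basic, then $e_n'(M)\asymp n^{|\cP|}$.
\item If all $M_i$ are elementary, none is big and not all are basic, then
\[
n^{\theta_-/(\theta_-+1)}\ll\log e_n'(M)\ll n^{\theta_+/(\theta_++1)}.
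\]
\item If all $M_i$ are elementary and one is big, then $\log e_n'(M)\asymp n/\log n$.
\item If some $M_i$ is not elementary, then $\log e_n'(M)\asymp n\log n$.
\end{enumerate}
\end{proposition}

Given possibly disconnected covers $X_i\to M_i$, all of degree $n$, form the multiset of those components of $X_1\sqcup\dots\sqcup X_k$ that belong to $\cP$. Let $\mu_n$ be the number of multisets that arise in this way.

\begin{lemma}\label{lem:mu}
There is a $d\ge1$ such that $e_n(M)\le\mu_n\le e_{dn}(M)$ for all $n$.
\end{lemma}

\begin{proof}
A cover $N\to M$ of degree $n$ induces covers $X_i\to M_i$. It is the connected sum of the members $N_1,\dots,N_r$ of the associated multiset and of $\ell$ copies of $S^1\times S^2$, for some $\ell$; compare \cite[Proposition 10.2]{FPPRR}. The rational Euler characteristic of groups is multiplicative in finite index and satisfies $\chi(G*H)=\chi(G)+\chi(H)-1$. Hence
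\[
n\chi(\pi_1M)=1-\ell+\sum_j\big(\chi(\pi_1N_j)-1\big).
\]
So $n$ and the multiset determine $\ell$, which proves the first inequality.

For the second, let $S$ be a sphere splitting $M$ as $M_1\#M'$. The valences in its tree are $|\pi_1(M_1)|$ and $|\pi_1(M')|$. Both are at least two, and they are not both equal to two. So $S$ is ample. By Lemma~\ref{lem:tree}, some cover contains two lifts of $S$ whose union has connected complement. Switch this cover with the trivial cover $M$, along one of these lifts and $S$. The result is a cover of $M$, of degree $d$ say, of the form $M\#R\#(S^1\times S^2)$.

Given covers $X_i\to M_i$ of degree $n$, let $\pi_1(M_i)$ act on $n$ letters by the monodromy of $X_i$. Let $\pi_1(R)$ act trivially, and let a generator of $\pi_1(S^1\times S^2)$ act as an $n$-cycle. This defines a connected cover of $M$ of degree $dn$. Its irreducible summands are the members of our multiset together with $n$ copies of those of $R$. By uniqueness of prime decompositions, different multisets give different manifolds.
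\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
By Lemma~\ref{lem:mu} it suffices to estimate $\mu_n$. In the lower bounds, any $X_i$ that we do not specify consists of $n$ copies of $M_i$. If $M_i$ is not elementary, then $\mu_n\ge e_n(M_i)$. So (4) follows from Proposition~\ref{prop:jsj} and \eqref{eq:trivial}.

\medskip\noindent\emph{Proof of \textup{(1)}.}
Here $\cP$ is finite and $\mu_n\le(kn+1)^{|\cP|}$. For each $P\in\cP$ fix a covering map, of degree $d_P$ say, to one of the summands. Choose a common multiple $D$ of the $d_P$ such that, for all $j\ge1$, each $M_i$ has a possibly disconnected cover of degree $Dj$ with at most one component other than $S^3$. This is possible because $M_i$ is spherical or has a cover with $b_1>0$.

Let $n=Dt$, and choose integers $t_P\ge0$ with $\sum t_P<t$. Take $t_PD/d_P$ copies of each $P$, and bring each $X_i$ up to degree $n$ with one of the covers just described. The multiplicity of $P$ is then $t_PD/d_P+O(1)$. Hence $\mu_{Dt}\gg t^{|\cP|}$.

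\medskip\noindent\emph{Upper bounds in \textup{(2)} and \textup{(3)}.}
We use the standard generating function estimate for partitions. For $P\in\cP$, let $w(P)$ be the least degree with which $P$ covers a summand. Let $a(x)\le\sum_ia_{M_i}(x)$ be the number of $P$ with $w(P)\le x$, and put
\[
Z(u)=\sum_{P\in\cP}e^{-uw(P)}=u\int_0^\infty a(x)e^{-ux}\,dx.
\]
Every multiset counted by $\mu_n$ has total weight at most $kn$. So for all $u>0$,
\begin{equation}\label{eq:gen}
\log\mu_n\le ukn-\sum_{P\in\cP}\log\big(1-e^{-uw(P)}\big)=ukn+\sum_{j\ge1}\frac{Z(ju)}j.
\end{equation}

In (2) we have $a(x)\le Cx^{\theta_+}$ for all $x>0$, so $Z(u)\le C'u^{-\theta_+}$ for all $u>0$. Thus $\log\mu_n\ll un+u^{-\theta_+}$, and we take $u=n^{-1/(\theta_++1)}$.

In (3) we have $a(x)\le e^{C\sqrt x}\le e^{C^2/(2u)}e^{ux/2}$ for all $x>0$, so $Z(u)\le2e^{C^2/(2u)}$. Also $Z(ju)\le e^{-(j-1)u}Z(u)$, since all weights are at least one. With $u=C^2/\log n$, inequality \eqref{eq:gen} gives
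\[
\log\mu_n\le \frac{C^2kn}{\log n}+O(\sqrt n\log n).
\]

\medskip\noindent\emph{Lower bounds in \textup{(2)} and \textup{(3)}.}
Suppose that $M_1$ is not basic. Consider a set of pairwise distinct covers of $M_1$, none homeomorphic to $M_1$, with total degree at most $n$. Adding copies of $M_1$ turns it into a cover $X_1$ of degree $n$, and different sets give different multisets.

In (2), number the summands so that $a_{M_1}(x)\gg x^{\theta_-}$, and put $x=n^{1/(\theta_-+1)}$. For a small constant $0<c\le1$ we can find $\lfloor cx^{\theta_-}\rfloor$ such covers of degree at most $x$. Their total degree is at most $n$, so every subset is allowed. Hence $\log\mu_n\gg x^{\theta_-}$.

In (3), let $M_1$ be big. For a large constant $C$ and $x=C(\log n)^2$, there are at least $n^2$ such covers of degree at most $x$. Any $r=\lfloor n/x\rfloor$ of them are allowed. Hence $\mu_n\ge\binom{n^2}r\ge n^r$, and $\log\mu_n\gg n/\log n$.
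\end{proof}

\begin{proof}[Proof of the Main Theorem]
A prime manifold is covered by Proposition~\ref{prop:bounded}, \ref{prop:seif}, \ref{prop:sol} or \ref{prop:comp} if it is elementary, and by Proposition~\ref{prop:jsj} otherwise. A big compression body satisfies the last assertion of the theorem with $\theta=1$. The manifold $\RP^3\#\RP^3$ is covered by Proposition~\ref{prop:bounded}, and all other non-prime manifolds by Proposition~\ref{prop:sum}. There $\cP$ is empty exactly when every summand is $S^1\times S^2$. The six growth conditions are mutually exclusive, so the cases are too.
\end{proof}

\subsection{Exceptional manifolds with arbitrary boundary}\label{sec:exc}
From now on, manifolds may be non-orientable and homeomorphisms are arbitrary. By \eqref{eq:up}, covers of exceptional manifolds are exceptional.

\begin{proof}[Proof of Corollary~\ref{cor:exc}]
We may assume that $M=\widehat M$. By the main theorem of \cite{FPPRR}, we may also assume that $\partial M$ has a component which is not a torus. Orientable handlebodies and products $\Sigma\times I$ with $\Sigma$ closed orientable are exceptional, since their covers are determined by the Euler characteristic. The solid Klein bottle and $\RP^2\times I$ are exceptional, since their groups are cyclic.

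Conversely, let $M$ be exceptional. If $M$ is orientable, the Main Theorem shows that it is a handlebody or an $I$-bundle over a closed surface $\Sigma$ with $\chi(\Sigma)<0$. If $\Sigma$ were non-orientable, it would have both an orientable and a non-orientable double cover. The corresponding covers of $M$ would have two boundary components and one, respectively. So $M$ is on the list.

Let $M$ be non-orientable, with orientation cover $\widetilde M$. Any other double cover would be non-orientable, so $H^1(M;\Z/2)=\Z/2$. By duality, the image of $H_1(\partial M;\Z/2)$ in $H_1(M;\Z/2)$ has half the dimension of $H_1(\partial M;\Z/2)$. Hence $\partial M$ is a Klein bottle or a pair of projective planes.

In the first case $\widetilde M$ is exceptional and bounded by one torus, so it is a solid torus by \cite{FPPRR}. Then $M$ is irreducible and aspherical with $\pi_1(M)\cong\Z$, so it is the solid Klein bottle \cite[Chapter 5]{Hempel}.

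In the second case $\pi_1(M)$ contains an orientation-reversing element $t$ of order two. Filling the two boundary spheres of $\widetilde M$ gives a closed orientable exceptional manifold. By \cite{FPPRR}, either $b_1(\widetilde M)>0$ or $\pi_1(\widetilde M)$ is finite.

Suppose that $b_1(\widetilde M)>0$. Let $K$ be the normal core in $\pi_1(M)$ of an index two subgroup of $\pi_1(\widetilde M)$. Its index $m$ in $\pi_1(\widetilde M)$ is even. The subgroup $\langle t\rangle K$ defines a non-orientable cover of $M$ of degree $m$. A cyclic cover of $\widetilde M$ of degree $m/2$ is an orientable cover of $M$ of the same degree, which is a contradiction.

So $\pi_1(M)$ is finite. By Epstein's theorem \cite{Epstein}, a non-orientable compact $3$-manifold with finite fundamental group has group $\Z/2$. The Poincar\'e conjecture gives $\widetilde M=S^2\times I$. The deck transformation extends to an involution of $S^3$ with two fixed points, which is standard by Livesay's theorem \cite{Livesay}. Hence $M=\RP^2\times I$.
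\end{proof}

\begin{remark}\label{rem:nonor}
The growth type of a non-orientable manifold can differ from that of its orientation cover. Remove invariant balls around the eight fixed points of $-1$ on $T^3$, take the quotient, and glue the eight projective planes in pairs. The orientation cover of the resulting closed manifold $M$ is the sum of $T^3$ and four copies of $S^1\times S^2$, for which $e_n'\asymp n$.

Now consider a cover of $M$ pulled back from the dual graph of the projective planes, a wedge of four circles. Its group acts on a tree with edge stabilizers of order two, and the vertex stabilizers are exactly the maximal virtually $\Z^3$ subgroups. Distinct edges at a vertex have distinct stabilizers, so two vertices are adjacent exactly when their stabilizers meet non-trivially. The group therefore determines the dual graph. The count in Lemma~\ref{lem:graphs} gives $\log e_n'(M)\asymp n\log n$.
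\end{remark}

\end{document}
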